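\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Co}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the approximation of sets of finite fractional
perimeter by smooth sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lombardini's theorem on the approximation of sets of
locally finite $s$-perimeter by smooth open sets. It rests on one identity: in
the $W^{s,1}$ norm, the distance from a set to a function with values in $[0,1]$
equals the average distance from the set to the superlevel sets of the function.
Each approximating set is then obtained by choosing a single level, and the
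convergence is strong.

We also show that the approximation holds up to the boundary of an arbitrary
open set.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The purpose of this paper is to simplify the proof of the main approximation
theorem of Lombardini \cite{Lom}, which characterizes the sets of locally finite
fractional perimeter as limits of smooth sets.

The proof in \cite{Lom}, like that of the related result in
\cite[Section 6]{CSV}, is modeled on the classical one for Caccioppoli sets
\cite[Theorem 13.8]{Maggi}. One mollifies $\chi_E$ and compares the perimeters
of the superlevel sets with the perimeter of $E$. The coarea formula, lower
semicontinuity and Fatou's Lemma identify a lower limit, for almost every level
and in one domain at a time. Further work is needed to reach a single sequence
that converges in all subdomains, and to make the sets bounded.

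We use the same superlevel sets, but we estimate their \emph{distance} from $E$
instead of their perimeter. The average of this distance can be computed exactly,
and all the conclusions follow from the triangle inequality.

\subsection{Sets of (locally) finite $s$-perimeter}

Fix $s\in(0,1)$. For a set $E\subset\R^n$ and an open set $\Omega\subset\R^n$,
the $s$-perimeter of \cite{CRS} can be written as
\begin{equation}\label{per}
P_s(E,\Omega)=\Big(\frac12\int_\Omega\int_\Omega+\int_\Omega\int_{\Co\Omega}\Big)
\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{n+s}}\,dy\,dx,
\end{equation}
and $P_s(E):=P_s(E,\R^n)$. The set $E$ has \emph{locally finite $s$-perimeter in
$\Omega$} if $P_s(E,\Omega')<\infty$ for all open sets
$\Omega'\subset\subset\Omega$. We measure distances with the seminorm
\[
[f]_\Omega:=\int_\Omega\int_{\R^n}\frac{|f(x)-f(y)|}{|x-y|^{n+s}}\,dy\,dx,
\]
which is nondecreasing in $\Omega$. By \eqref{per} and the triangle inequality,
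if $P_s(E,\Omega)<\infty$, then $[\chi_E]_\Omega\leq2P_s(E,\Omega)<\infty$ and
\begin{equation}\label{lip}
|P_s(F,\Omega)-P_s(E,\Omega)|\leq[\chi_F-\chi_E]_\Omega
\qquad\textrm{for every }F\subset\R^n.
\end{equation}

\subsection{Approximation by smooth open sets}

Let $N_\rho(\Gamma):=\{x\,|\,d(x,\Gamma)<\rho\}$. The following is
\cite[Theorem 1.1]{Lom}, in a slightly stronger form.

\begin{teo}\label{main}
Let $\Omega\subset\R^n$ be open and let $E\subset\R^n$. Then $E$ has locally
finite $s$-perimeter in $\Omega$ if and only if there are open sets
$E_h\subset\R^n$ with smooth boundary and numbers $\eps_h\to0^+$ such that
\begin{itemize}
\item[$(i)$] $E_h\xrightarrow{loc}E$, and $\sup_hP_s(E_h,\Omega')<\infty$ for
every $\Omega'\subset\subset\Omega$;
\item[$(ii)$] $P_s(E_h,\Omega')\to P_s(E,\Omega')$ for every
$\Omega'\subset\subset\Omega$;
\item[$(iii)$] $\partial E_h\subset N_{\eps_h}(\partial E)$.
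\end{itemize}
The sets can be chosen so that $[\chi_{E_h}-\chi_E]_{\Omega'}\to0$ for every
$\Omega'\subset\subset\Omega$.

If $\Omega=\R^n$, $|E|<\infty$ and $P_s(E)<\infty$, we can require in addition
that each $E_h$ be bounded and that
\[
|E_h\Delta E|\to0,\qquad[\chi_{E_h}-\chi_E]_{\R^n}\to0,\qquad P_s(E_h)\to P_s(E).
\]
\end{teo}

The convergence in the seminorm is not part of the statement in \cite{Lom}, and
there boundedness is obtained at the price of giving up $(iii)$.

The proof has three ingredients: the identity of Lemma \ref{levels}, the
convergence of mollifications (Lemma \ref{moll}) and Sard's Theorem. It needs no
lower semicontinuity, Fatou's Lemma or extraction of subsequences. It also avoids
the smooth exhaustions, the passage to subdomains and the cut-off argument of
\cite[Corollary 2.6, Proposition 2.12 and Lemma 3.2$(iii)$]{Lom}.

With one more lemma, which plays no role in Theorem \ref{main}, the same proof
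gives convergence in the whole of $\Omega$.

\begin{teo}\label{boundary}
Let $\Omega\subset\R^n$ be any open set and let $E\subset\R^n$. Then
$P_s(E,\Omega)<\infty$ if and only if there are open sets $E_h\subset\R^n$ with
smooth boundary and numbers $\eps_h\to0^+$ such that
\begin{itemize}
\item[$(i)$] $E_h\xrightarrow{loc}E$, and $\sup_hP_s(E_h,\Omega)<\infty$;
\item[$(ii)$] $P_s(E_h,\Omega)\to P_s(E,\Omega)$;
\item[$(iii)$] $\partial E_h\subset N_{\eps_h}(\partial E)$.
\end{itemize}
\end{teo}

This improves \cite[Theorem 1.3]{Lom}, where $\Omega$ is bounded with Lipschitz
boundary and $(iii)$ is obtained only outside $N_{\eps_h}(\partial\Omega)$.

Let us indicate the origin of the ingredients. Lemma \ref{moll} is standard. It
is contained in the proof of \cite[Lemma 3.2]{Lom}, and we prove it with the same
idea. For $E=\emptyset$, Lemma \ref{levels} reduces to the generalized coarea
formula of Visintin \cite{Vis}, and its $L^1$ part is familiar from image
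denoising \cite{CE}. Our contribution is the remark that the formula survives
the subtraction of $\chi_E$, and that this replaces the limiting arguments.
Choosing a projection onto the target (here $\{0,1\}$) by averaging is in the
spirit of Hardt and Lin \cite{HL}. For strong approximation by step functions in
$W^{s,p}$ with $sp<1$, see \cite{BBM} and \cite[Section 3]{BPV}. For the density
of smooth functions with respect to seminorms like $[\,\cdot\,]_\Omega$, with
$\Omega$ Lipschitz, see \cite[Theorem 3.70]{Fog}.

\subsection{Notation and assumptions}\label{notation}

\begin{itemize}
\item All sets and functions are measurable, $\Co A:=\R^n\setminus A$ and
$d(x,\emptyset):=\infty$. The notation $E_h\xrightarrow{loc}E$ stands for
$\chi_{E_h}\to\chi_E$ in $L^1_{loc}(\R^n)$. Results of \cite{Lom} are numbered
as in the arXiv version.

\item $\partial E$ is the topological boundary. The proofs apply to every
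representative of $E$, hence also to the one used in \cite{Lom}, for which
$\partial E$ is the measure theoretic boundary.

\item We fix $\eta\in C_c^\infty(B_1)$ with $\eta\geq0$ and $\int\eta=1$, and we
set $\eta_\eps(x):=\eps^{-n}\eta(x/\eps)$ and $u_\eps:=u\ast\eta_\eps$.

\item Sard's Theorem \cite{Sard} states that, for $v\in C^\infty(\R^n)$, almost
every $t\in\R$ is a regular value, that is, $\nabla v\neq0$ on $\{v=t\}$. For
such $t$ the open set $\{v>t\}$ has smooth (possibly empty) boundary $\{v=t\}$.

\item An open set $F$ with smooth boundary has finite $s$-perimeter in every
bounded open set. Indeed, the inner integral in $[\chi_F]_\Omega$ is at most
$C(n,s)\,d(x,\partial F)^{-s}$, which is locally integrable because $s<1$.
\end{itemize}

\section{Tools}

\subsection{The distance from a set to the superlevel sets of a function}

\begin{lem}\label{levels}
Let $E\subset\R^n$ and $v:\R^n\to[0,1]$. Set $w:=v-\chi_E$ and
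$w_t:=\chi_{\{v>t\}}-\chi_E$. Then, for all open sets $D,U\subset\R^n$,
\[
\int_0^1\big(\|w_t\|_{L^1(D)}+[w_t]_U\big)\,dt=\|w\|_{L^1(D)}+[w]_U.
\]
\end{lem}

\begin{proof}
Fix $x,y\in\R^n$. We claim that neither $w_t(x)$ nor $w_t(x)-w_t(y)$ changes
sign as $t$ varies. For every $t$ we have $w_t\leq0$ in $E$ and $w_t\geq0$ in
$\Co E$. This proves the claim for $w_t(x)$, and also for the difference when
exactly one of $x,y$ lies in $E$. In the remaining case the difference equals
$\chi_{\{v>t\}}(x)-\chi_{\{v>t\}}(y)$, which is always $\geq0$ if
$v(x)\geq v(y)$, and always $\leq0$ otherwise.

Since $\int_0^1w_t\,dt=w$ pointwise, the claim gives
\[
\int_0^1|w_t(x)|\,dt=|w(x)|,\qquad
\int_0^1|w_t(x)-w_t(y)|\,dt=|w(x)-w(y)|.
\]
Integrate the first identity over $D$ and the second over $U\times\R^n$ against
$|x-y|^{-n-s}$, and apply Tonelli's Theorem.
\end{proof}

\subsection{Mollification}

\begin{lem}\label{moll}
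Let $U,V\subset\R^n$ be open, with $N_r(U)\subset V$ for some $r>0$. If $u$ is
bounded and $[u]_V<\infty$, then $[u_\eps-u]_U\to0$ as $\eps\to0^+$.
\end{lem}

\begin{proof}
The function $\psi(x,y):=\chi_V(x)\,(u(x)-u(y))\,|x-y|^{-n-s}$ belongs to
$L^1(\R^{2n})$. If $x\in U$ and $|z|<\eps<r$, then both $x$ and $x-z$ lie in $V$.
Hence
\[
[u_\eps-u]_U\leq\int_{B_\eps}\eta_\eps(z)\,[u(\cdot-z)-u]_U\,dz
\leq\sup_{|z|<\eps}\|\psi(\cdot-z,\cdot-z)-\psi\|_{L^1(\R^{2n})},
\]
which tends to $0$ by the continuity of translations in $L^1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}
If $(i)$ and $(ii)$ hold, then
$P_s(E,\Omega')\leq\sup_hP_s(E_h,\Omega')<\infty$ for every
$\Omega'\subset\subset\Omega$.

Conversely, let $E$ have locally finite $s$-perimeter in $\Omega$. Set
$u:=\chi_E$ and
\[
D_h:=B_h,\qquad U_h:=\{x\in B_h\,|\,d(x,\Co\Omega)>1/h\}.
\]
Since $U_h\subset\subset U_{h+1}\subset\subset\Omega$, Lemma \ref{moll} applies
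with $U=U_h$ and $V=U_{h+1}$. Moreover $u_\eps\to u$ in $L^1(D_h)$. So there is
$\eps_h\in(0,1/h)$ such that
\[
\|u_{\eps_h}-u\|_{L^1(D_h)}+[u_{\eps_h}-u]_{U_h}<1/h.
\]
By Lemma \ref{levels}, the same inequality holds with $\chi_{\{u_{\eps_h}>t\}}$
in place of $u_{\eps_h}$ for a set of levels $t\in(0,1)$ of positive measure. By
Sard's Theorem one of these levels, say $t_h$, is a regular value of
$u_{\eps_h}$. Thus $E_h:=\{u_{\eps_h}>t_h\}$ is open with smooth boundary, and
\begin{equation}\label{key}
|(E_h\Delta E)\cap D_h|+[\chi_{E_h}-\chi_E]_{U_h}<1/h.
\end{equation}

In particular $E_h\xrightarrow{loc}E$. Any $\Omega'\subset\subset\Omega$ is
contained in $U_h$ for large $h$, so $[\chi_{E_h}-\chi_E]_{\Omega'}\to0$, and
\eqref{lip} gives $(ii)$. The numbers $P_s(E_h,\Omega')$ are finite (see Section
\ref{notation}) and have a finite limit, which completes the proof of $(i)$. If
$x\in\partial E_h$, then $u_{\eps_h}(x)=t_h\in(0,1)$. Hence the ball
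$B_{\eps_h}(x)$ meets both $E$ and $\Co E$ and, being connected, it meets
$\partial E$. This is $(iii)$.

Finally, let $\Omega=\R^n$, $|E|<\infty$ and $P_s(E)<\infty$. Then
$u_\eps\to u$ in $L^1(\R^n)$ and Lemma \ref{moll} applies with $U=V=\R^n$, so we
may take $D_h=U_h=\R^n$ above. The three limits follow from \eqref{key} and
\eqref{lip}. Each $E_h$ is automatically bounded, because $t_h>0$ and
\[
u_{\eps_h}(x)\leq\|\eta_{\eps_h}\|_{L^\infty}\,|E\cap B_{\eps_h}(x)|
\longrightarrow0\qquad\textrm{as }|x|\to\infty.\qedhere
\]
\end{proof}

\section{Approximation up to the boundary}

The larger set $V$ is needed in Lemma \ref{moll} because the proof translates
the point $x$. We can dispense with it by letting the difference quotient act on
the mollifier.

\begin{lem}\label{moll2}
Let $\Omega\subset\R^n$ be any open set. If $u$ is bounded and
$[u]_\Omega<\infty$, then $[u_\eps-u]_\Omega\to0$ as $\eps\to0^+$.
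\end{lem}

\begin{proof}
Define
\[
g(\xi):=\int_{\R^n}\frac{|\eta(\xi)-\eta(\zeta)|}{|\xi-\zeta|^{n+s}}\,d\zeta,
\qquad\theta(\xi):=|\xi|^{n+s}g(\xi).
\]
The function $g$ is bounded, since
$|\eta(\xi)-\eta(\zeta)|\leq C\min\{1,|\xi-\zeta|\}$. For $|\xi|>1$ we have
$\eta(\xi)=0$, so that $(|\xi|+1)^{-n-s}\leq g(\xi)\leq(|\xi|-1)^{-n-s}$.
Therefore $\theta$ is bounded and tends to $1$ at infinity. By scaling,
\[
\int_{\R^n}\frac{|\eta_\eps(x-z)-\eta_\eps(y-z)|}{|x-y|^{n+s}}\,dy
=\frac{\theta((x-z)/\eps)}{|x-z|^{n+s}}\qquad\textrm{for }x\neq z.
\]
Since $\int\eta_\eps=1$, we can write
\[
u_\eps(x)-u_\eps(y)
=\int_{\R^n}\big(u(z)-u(x)\big)\big(\eta_\eps(x-z)-\eta_\eps(y-z)\big)\,dz.
\]
Tonelli's Theorem and dominated convergence then give
\begin{equation}\label{upper}
[u_\eps]_\Omega\leq\int_\Omega\int_{\R^n}\frac{|u(x)-u(z)|}{|x-z|^{n+s}}\,
\theta\Big(\frac{x-z}{\eps}\Big)\,dz\,dx\xrightarrow{\eps\to0^+}[u]_\Omega.
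\end{equation}

We conclude with the classical argument of Riesz and Scheff\'e. Let
$a(x,y):=(u(x)-u(y))\,|x-y|^{-n-s}$, and define $a_\eps$ in the same way from
$u_\eps$. Since $u_\eps\to u$ a.e., also $a_\eps\to a$ a.e. Fatou's Lemma on
$\Omega\times\R^n$, applied to $|a_\eps|+|a|-|a_\eps-a|\geq0$, and \eqref{upper}
yield
\[
2[u]_\Omega\leq2[u]_\Omega-\limsup_{\eps\to0^+}\,[u_\eps-u]_\Omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
Points $(i)$ and $(ii)$ imply $P_s(E,\Omega)<\infty$. Conversely, if
$P_s(E,\Omega)<\infty$, we carry out the construction of Section \ref{proofmain}
with $D_h=B_h$ and $U_h=\Omega$, using Lemma \ref{moll2} in place of Lemma
\ref{moll}. By \eqref{key} and \eqref{lip} we have $E_h\xrightarrow{loc}E$ and
$|P_s(E_h,\Omega)-P_s(E,\Omega)|<1/h$ for every $h$, which gives $(i)$ and
$(ii)$. The proof of $(iii)$ is unchanged.
\end{proof}

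\end{document}
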